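\documentclass[12pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, geometry, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\F}{\mathcal F}

\begin{document}
\title[A direct proof of analyticity in optimal investment]{On a direct proof of the analyticity of the value function in stochastically dominant markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mostovyi, S\^irbu, and Zariphopoulou proved that, if one supermartingale deflator dominates all others in the infinite order, then complete monotonicity of the inverse marginal passes from the utility to the value function, which is therefore analytic. We give a short proof of their theorem, under the same hypotheses, that does not use the duality theorem of utility maximization. Differentiating the dominance relation along a segment shows that the candidate optimal wealth is affordable, and Tonelli's theorem and Fenchel's inequality complete the argument. The same observation gives a brief proof of their second main result, the equivalence of infinite-order and second-order dominance for deflators, with no change of measure or num\'eraire.
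\end{abstract}
\maketitle

\section{Introduction}

How much of the smoothness of an objective survives optimization is a basic question in stochastic control, and a delicate one outside the Markovian framework. In optimal investment, it concerns the value function
\begin{equation}\label{primal}
u(x):=\sup_{X\in\X(x)}\E\left[U(X_T)\right],\quad x>0,
\end{equation}
of an investor with utility $U$ who can choose any nonnegative wealth process with initial capital $x$.

In a semimartingale model, $u$ is continuously differentiable under mild conditions (see \cite{KS99,KS03}), but already its second derivative may fail to exist (see \cite{KS06a}). Mostovyi, S\^irbu, and Zariphopoulou \cite{MSZ24} found a setting in which no regularity is lost. They considered the class $\mathcal{CMIM}$ of utilities with completely monotonic inverse marginal, and the class $\mathcal{SD}(\infty)$ of models with a deflator that is dominant in the infinite order. Their main theorem is the following: \textit{in an $\mathcal{SD}(\infty)$ model, under the standard no-arbitrage and finiteness conditions, $U\in\mathcal{CMIM}$ implies that $u\in\mathcal{CMIM}$ and that $u$ is analytic.}

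The proof in \cite{MSZ24} has three parts. First, a characterization of infinite-order dominance identifies the dual minimizer. Second, the general duality theorem of \cite{KS03,Mos15,CCFM17} supplies the first derivative of the dual value function, the Inada conditions, and the conjugacy with $u$. That theorem rests on the superhedging theorem, a minimax argument, Koml\'os-type compactness, and uniform integrability estimates. Third, the higher derivatives are obtained by induction. The recent work of Mostovyi and Zariphopoulou \cite{MZ26} relies on the first two parts, and obtains analyticity from the standard properties of Laplace transforms, which can replace the third. We know of no other proof. This leads to the question:

\textit{Can the theorem be proved by direct verification, as in a complete market, without the general duality theorem?}

We show that it can. Let $Z$ be the terminal value of the dominant deflator. By definition, this deflator minimizes $Y\mapsto\E[e^{-zY_T}]$ over a convex set, and the first-order condition is
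\begin{equation}\label{introKey}
\E\left[Y_Te^{-zZ}\right]\leq\E\left[Ze^{-zZ}\right].
\end{equation}
Thus no deflator gives the claim $e^{-zZ}$ a higher price than the dominant one does. The differentiation is immediate because, unlike the conjugate of $U$, the exponential has a bounded derivative on $[0,\infty)$. The candidate optimal wealth is a positive mixture of these claims, so it is affordable, and Fenchel's inequality shows that it is optimal.

The whole proof consists of Lemma \ref{lemKey} and three short steps, and it uses no result of \cite{MSZ24}. From mathematical finance it quotes only the superhedging theorem. Even this is a convenience: section \ref{secHB} shows that, for the main theorem, the Hahn--Banach theorem suffices. Lemma \ref{lemKey} also yields the formulas for the optimizers and the second main result of \cite{MSZ24}, $\mathcal{SD}(2)=\mathcal{SD}(\infty)$. For the latter, we need no auxiliary utility maximization problem and no change of measure or num\'eraire.

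Several ingredients are borrowed. Verification by Fenchel's inequality is the classical martingale method, see \cite{KLS87}. Deriving affordability from a first-order condition in the dual variable goes back at least to \cite{KLSX91}. Formula \eqref{reprV} below, and the plan of proving $\mathcal{SD}(2)=\mathcal{SD}(\infty)$ by replicating exponentials and approximating by polynomials, come from \cite{MSZ24}. The budget function is treated as a Laplace transform in \cite[proof of Theorem 2]{MZ26}. Second-order dominance of deflators and its link with replication were studied in \cite{KS06b} and \cite{SST09}. Our contribution is to take the first-order condition for a single exponential, before any utility enters, and to use \eqref{introKey} in place of the duality theorem in both results.

Section \ref{secProblem} describes the model, and section \ref{secCM} collects the classical facts that we use. The main theorem is stated and proved in section \ref{secMain}, and the second main result in section \ref{secSecond}.

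\section{The optimal investment problem}\label{secProblem}

\subsection{The market model}
Fix a horizon $T\in(0,\infty)$ and a stochastic basis $(\Omega,\F,(\F_t)_{t\in[0,T]},\mathbb P)$. As in the duality theory on which \cite{MSZ24} is based, the usual conditions hold and $\F_0$ is trivial. The interest rate is zero, and the stock prices form a $d$-dimensional semimartingale $S$.

For $x>0$, let $\X(x)$ be the set of nonnegative processes $X=x+H\cdot S$, where $H$ is predictable and $S$-integrable. For $y>0$, let $\Y(y)$ be the set of nonnegative c\`adl\`ag processes $Y$ such that $Y_0=y$ and $XY$ is a supermartingale for every $X\in\X(1)$. The set $\Y(1)$ of \textit{supermartingale deflators} is convex, $\Y(y)=y\Y(1)$, and
\begin{equation}\label{budget}
\E[X_TY_T]\leq x,\quad X\in\X(x),\ Y\in\Y(1).
\end{equation}
In particular, $\E[Y_T]\leq1$. We assume no unbounded profit with bounded risk, in the form
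\begin{equation}\label{NUPBR}
\text{some } Y\in\Y(1)\text{ is strictly positive.}
\end{equation}
The converse of \eqref{budget} is the superhedging theorem, which goes back to \cite{EKQ95} and \cite{Kra96}. The version below follows from \cite[Lemma 3.1]{CCFM17} with the clock $1_{[T,\infty)}$.

\begin{thm}\label{thmSH}
Assume \eqref{NUPBR}. Let $x>0$, and let $g\geq0$ be $\F_T$-measurable with $\E[gY_T]\leq x$ for every $Y\in\Y(1)$. Then $g\leq X_T$ for some $X\in\X(x)$.
\end{thm}

\subsection{Utility functions}
A \textit{utility function} is a strictly increasing, strictly concave, continuously differentiable $U:(0,\infty)\to\mathbb R$ with $U'(0+)=\infty$ and $U'(\infty)=0$. We set
$$I:=(U')^{-1}\quad\text{and}\quad V(y):=\sup_{x>0}\left(U(x)-xy\right),\quad y>0,$$
and extend $U$ and $V$ to $0$ by their limits. Then $V$ is strictly convex, $V'=-I$, and Fenchel's inequality holds:
\begin{equation}\label{fenchel}
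U(a)\leq V(b)+ab,\quad a\geq0,\ b>0,\quad\text{with equality for } a=I(b).
\end{equation}

\subsection{Primal and dual problems}
The primal problem is \eqref{primal}, where $\E[U(X_T)]:=-\infty$ if $U^-(X_T)$ is not integrable. The dual problem is
\begin{equation}\label{dual}
v(y):=\inf_{Y\in\Y(y)}\E\left[V(Y_T)\right],\quad y>0.
\end{equation}
These expectations are well defined in $(-\infty,\infty]$, since $V(Y_T)\geq U(1)-Y_T$. The standard finiteness condition is
\begin{equation}\label{finDual}
v(y)<\infty,\quad y>0.
\end{equation}

\section{Complete monotonicity and stochastic dominance}\label{secCM}

\subsection{Complete monotonicity}
A smooth function $\varphi$ on $(0,\infty)$ is \textit{completely monotonic}, written $\varphi\in\mathcal{CM}$, if $(-1)^n\varphi^{(n)}\geq0$ for every $n\geq0$. By Bernstein's theorem \cite[Chapter IV, Theorem 12b]{Wid41}, these are exactly the everywhere finite Laplace transforms
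$$\varphi(y)=\int e^{-yz}m(dz),\quad y>0,$$
of nonnegative measures $m$ on $[0,\infty)$. Such an $m$ is sigma-finite. The integral is holomorphic for $\operatorname{Re}y>0$ and may be differentiated under the integral sign. So $\varphi$ is analytic, and
\begin{equation}\label{laplace}
(-1)^n\varphi^{(n)}(y)=\int z^ne^{-yz}m(dz),\quad\varphi(0+)=m([0,\infty)),\quad\varphi(\infty)=m(\{0\}).
\end{equation}
The Post--Widder formula \cite[Chapter VII, Theorem 7a]{Wid41} states that, for $z>0$,
\begin{equation}\label{widder}
\lim_{n\to\infty}\int_0^z\frac{(-1)^n}{n!}\varphi^{(n)}\Big(\frac n\rho\Big)\Big(\frac n\rho\Big)^{n+1}d\rho=\frac{m((0,z])+m((0,z))}2.
\end{equation}

\subsection{Stochastic dominance}
For nonnegative random variables $\xi$ and $\eta$, dominance of infinite order and of second order are defined by
\begin{align*}
\xi\succeq_\infty\eta\quad&\Longleftrightarrow\quad\E[e^{-z\xi}]\leq\E[e^{-z\eta}]\ \text{ for every } z>0,\\
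\xi\succeq_2\eta\quad&\Longleftrightarrow\quad\E[(a-\xi)^+]\leq\E[(a-\eta)^+]\ \text{ for every } a\geq0.
\end{align*}
As $\E[(a-\xi)^+]=\int_0^a\mathbb P[\xi\leq s]ds$, the second is the usual comparison of integrated distribution functions.

\section{Main results}\label{secMain}

\subsection{The $\mathcal{CMIM}$ utilities and the $\mathcal{SD}(n)$ models}

\begin{defn}[\cite{MSZ24}]
A utility function $U$ is in $\mathcal{CMIM}$ if $I\in\mathcal{CM}$. For $n\in\{2,\infty\}$, the model is in $\mathcal{SD}(n)$ if some $\widehat Y\in\Y(1)$ satisfies $\widehat Y_T\succeq_nY_T$ for all $Y\in\Y(1)$.
\end{defn}

Throughout, we write $Z:=\widehat Y_T$. For $U\in\mathcal{CMIM}$, Bernstein's theorem and \eqref{laplace} give
\begin{equation}\label{mu}
I(y)=\int e^{-yz}\mu(dz),\quad\text{where}\quad\mu(\{0\})=0\quad\text{and}\quad\mu((0,\infty))=\infty.
\end{equation}

\subsection{Main theorems}
The next two statements are Theorems 4.6 and 4.7 of \cite{MSZ24}. Let $K_n$ be the set of tuples $k=(k_1,\dots,k_n)$ of nonnegative integers with $\sum_jjk_j=n$, so that $K_0$ consists of the empty tuple. We put $|k|:=\sum_jk_j$, and denote by $c_k:=n!/\prod_jk_j!(j!)^{k_j}$ the coefficients in the Fa\`a di Bruno formula.

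\begin{thm}\label{thm1}
Assume \eqref{NUPBR} and \eqref{finDual}. Let the model be in $\mathcal{SD}(\infty)$, and let $U\in\mathcal{CMIM}$. Then:
\begin{enumerate}
\item $u\in\mathcal{CMIM}$, $u$ is analytic, and $(u')^{-1}=-v'$.
\item $-v$ is a utility function and $-v'\in\mathcal{CM}$. The unique optimal terminal value in \eqref{dual} is $\widehat Y_T(y)=yZ$, and, for $n\geq1$ and $y>0$,
\begin{equation}\label{derv}
\begin{split}
(-1)^nv^{(n)}(y)&=\E\left[Z^n\int z^{n-1}e^{-yzZ}\mu(dz)\right]\\
&=(-1)^n\E\left[Z^nV^{(n)}(yZ)\right]\in(0,\infty).
\end{split}
\end{equation}
\item $-v'(y)=\int e^{-yz}\nu(dz)$, where
\begin{equation}\label{nu}
\nu(A):=\E\left[Z\int1_A(zZ)\mu(dz)\right].
\end{equation}
This measure is sigma-finite, $\nu(\{0\})=0$, $\nu((0,\infty))=\infty$, and, for $z>0$,
\begin{equation}\label{inversion}
\lim_{n\to\infty}\int_0^z\frac{(-1)^{n+1}}{n!}v^{(n+1)}\Big(\frac n\rho\Big)\Big(\frac n\rho\Big)^{n+1}d\rho=\frac{\nu((0,z])+\nu((0,z))}2.
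\end{equation}
\item With $f:=-1/v''$, for $n\geq2$ and $x>0$,
$$u^{(n)}(x)=\sum_{k\in K_{n-2}}c_kf^{(|k|)}(u'(x))\prod_{j=1}^{n-2}\left(u^{(j+1)}(x)\right)^{k_j}.$$
\end{enumerate}
\end{thm}

\begin{thm}\label{thm2}
In the setting of Theorem \ref{thm1}, problem \eqref{primal} has a solution, whose terminal value is unique and equals
\begin{equation}\label{optX}
\widehat X_T(x)=I(u'(x)Z)=\int e^{-zu'(x)Z}\mu(dz).
\end{equation}
Almost surely, this expression is analytic in $x$, with
\begin{align*}
\widehat X_T^{(1)}(x)&=-V''(u'(x)Z)u''(x)Z=\frac{u''(x)Z}{U''(\widehat X_T(x))}>0,\\
\widehat X_T^{(n)}(x)&=-\sum_{k\in K_n}c_kV^{(1+|k|)}(u'(x)Z)\prod_{j=1}^n\left(u^{(j+1)}(x)Z\right)^{k_j},\quad n\geq2.
\end{align*}
Moreover, $\widehat Y_T^{(1)}(y)=Z$, and $\widehat Y_T^{(n)}(y)=0$ for $n\geq2$.
\end{thm}

\begin{rem}[On the formulation]
We have corrected three misprints in the arXiv version of \cite{MSZ24}. There, \eqref{dual} is printed with a supremum, \eqref{optX} with $\nu$ in place of $\mu$, and \eqref{inversion} without the factor $1/n!$. This factor is needed: for $U=\log$ and constant $S$, the integrand would otherwise equal $n!$.
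\end{rem}

\subsection{Proofs}
The key fact is that every completely monotonic function of $Z$ with a finite price can be replicated.

\begin{lem}\label{lemKey}
Assume \eqref{NUPBR}, and let the model be in $\mathcal{SD}(\infty)$. Then $Z>0$ almost surely, and
\begin{equation}\label{price}
\E[Y_T\varphi(Z)]\leq\E[Z\varphi(Z)],\quad Y\in\Y(1),\ \varphi\in\mathcal{CM}.
\end{equation}
If $x:=\E[Z\varphi(Z)]\in(0,\infty)$, there is $X\in\X(x)$ such that $X_T=\varphi(Z)$ and $X\widehat Y$ is a martingale.
\end{lem}

\begin{proof}
Fix $Y\in\Y(1)$ and $z>0$. As $\Y(1)$ is convex, the function
$$[0,1]\ni\varepsilon\mapsto\E\left[e^{-z(Z+\varepsilon(Y_T-Z))}\right]$$
is smallest at $0$. The difference quotients of the integrand are bounded by the integrable variable $z|Y_T-Z|$. So we may differentiate at $0$ under the expectation, which gives
\begin{equation}\label{key}
\E\left[Y_Te^{-zZ}\right]\leq\E\left[Ze^{-zZ}\right].
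\end{equation}
By continuity, \eqref{key} also holds for $z=0$. Letting $z\to\infty$, we get $\E[Y_T1_{\{Z=0\}}]=0$, and thus $Z>0$ by \eqref{NUPBR}. Integrating \eqref{key} against the measure that represents $\varphi$, we obtain \eqref{price}.

Theorem \ref{thmSH} now gives $X\in\X(x)$ with $X_T\geq\varphi(Z)$. By \eqref{budget},
$$x\geq\E[ZX_T]\geq\E[Z\varphi(Z)]=x.$$
Hence $X_T=\varphi(Z)$, and the supermartingale $X\widehat Y$ has constant expectation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\textit{Step 1: the dual minimizer.} Integrating \eqref{mu}, we have
\begin{equation}\label{reprV}
V(b)=V(1)+\int\frac{e^{-bz}-e^{-z}}z\,\mu(dz),\quad b\geq0.
\end{equation}
By convexity in $b$, the integrand is at least $(1-b)e^{-z}$. For $b=yY_T$ with $Y\in\Y(1)$, this lower bound is $\mathbb P\otimes\mu$-integrable. Therefore, by Tonelli's theorem,
$$\E[V(yY_T)]=V(1)+\int\frac{\E[e^{-yzY_T}]-e^{-z}}z\,\mu(dz).$$
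The right-hand side is smallest for $Y=\widehat Y$. Thus $v(y)=\E[V(yZ)]$, and $V(yZ)$ is integrable by \eqref{finDual}. The optimal terminal value is unique since $V$ is strictly convex.

\textit{Step 2: the dual value function.} By \eqref{mu} and \eqref{nu}, the budget function is
$$J(y):=\E[ZI(yZ)]=\int e^{-yz}\nu(dz),\quad y>0.$$
For $0<a<b$, Tonelli's theorem and Step 1 give
$$\int_a^bJ(y)dy=\E[V(aZ)-V(bZ)]=v(a)-v(b)<\infty.$$
As $J$ is nonincreasing, it is finite everywhere. Hence $J\in\mathcal{CM}$ and $-v'=J$. Since $Z>0$, we have $\nu(\{0\})=0$ and $\nu((0,\infty))=\E[Z]\mu((0,\infty))=\infty$. So, by \eqref{laplace}, no derivative of $J$ vanishes, $J(0+)=\infty$, and $J(\infty)=0$. The two equalities in \eqref{derv} are \eqref{laplace} for $J$ and for $I$, and \eqref{inversion} is \eqref{widder} for $J$. This proves (2) and (3).

\textit{Step 3: the primal value function.} By Step 2, $J$ is an analytic bijection of $(0,\infty)$ with $J'<0$, so $J^{-1}$ is analytic. Fix $x>0$ and set $y:=J^{-1}(x)$. For every $X\in\X(x)$, \eqref{fenchel} and \eqref{budget} give
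$$\E[U(X_T)]\leq\E[V(yZ)]+y\E[ZX_T]\leq v(y)+xy.$$
Lemma \ref{lemKey}, with $\varphi=I(y\,\cdot)$, provides $X\in\X(x)$ with $X_T=I(yZ)$. For this $X$, both inequalities are equalities. Therefore,
\begin{equation}\label{uformula}
u(x)=v(J^{-1}(x))+xJ^{-1}(x),\quad x>0,
\end{equation}
and $u$ is analytic. Differentiating \eqref{uformula} and using $v'=-J$, we get $u'=J^{-1}$. Thus $u$ is a utility function with inverse marginal $J\in\mathcal{CM}$, which is (1). Finally, $u''=1/J'(u')=f(u')$, and (4) is the Fa\`a di Bruno formula for the derivative of order $n-2$ of $f\circ u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Step 3 exhibits an optimizer with terminal value \eqref{optX}, which is unique by the strict concavity of $U$. On $\{Z>0\}$, the map $x\mapsto-V'(u'(x)Z)$ is a composition of analytic functions. Its derivatives are given by the Fa\`a di Bruno formula. For the first one, we also use $u''<0$ and $V''=-1/U''(I)>0$. The last assertion follows from $\widehat Y_T(y)=yZ$.
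\end{proof}

\subsection{On the role of the superhedging theorem}\label{secHB}
The proofs above are complete. In this subsection, which is not used elsewhere, we show that Theorem \ref{thm1} does not depend on the deep part of Theorem \ref{thmSH}, namely the existence of an exact superhedge. The following approximate version is enough. Its proof is the classical combination of separation with an essential supremum; compare \cite{EKQ95,Kra96,KS99}.

\begin{lem}\label{lemHB}
For $g$ and $x$ as in Theorem \ref{thmSH}, there are $X^n\in\X(x)$ with $\liminf_nX^n_T\geq g$ almost surely.
\end{lem}

\begin{proof}[Proof without Theorem \ref{thmSH}]
Let $C$ be the convex set of those $\xi\in\mathbb L^1(\F_T)$ that satisfy $\xi\leq X_T$ for some $X\in\X(x)$. It suffices to show that each $g\wedge n$ is in the closure of $C$. Indeed, if $\xi_n\in C$ is within $2^{-n}$ of $g\wedge n$, then $\xi_n\to g$ almost surely.

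Suppose that some $g\wedge n$ is not in the closure. By the Hahn--Banach theorem, there is a nonzero $h\in\mathbb L^\infty(\F_T)$ with $\sup_{\xi\in C}\E[h\xi]<\E[h(g\wedge n)]$. Since $C$ contains all nonpositive elements of $\mathbb L^1(\F_T)$, we have $h\geq0$. By monotone convergence, $c:=\sup_{X\in\X(1)}\E[hX_T]$ satisfies $cx<\E[hg]$.

Let $\mathcal A_t$ be the set of terminal values of the processes in $\X(1)$ that equal $1$ on $[0,t]$, and set
$$Y_t:=\operatorname*{ess\,sup}_{\xi\in\mathcal A_t}\E[h\xi|\F_t],\quad\text{so that}\quad Y_0=c\quad\text{and}\quad Y_T=h.$$
Elements of $\mathcal A_t$ can be pasted along sets in $\F_t$, so $Y_t$ is the limit of an increasing sequence of these conditional expectations. Let $s<t$, and let $X\in\X(1)$ be strictly positive. For $\xi\in\mathcal A_t$, switching strategies at time $t$ shows that $X_t\xi/X_s\in\mathcal A_s$. Hence $\E[X_th\xi|\F_s]\leq X_sY_s$, and monotone convergence gives $\E[X_tY_t|\F_s]\leq X_sY_s$. Considering $(1-\varepsilon)X+\varepsilon$ and letting $\varepsilon\downarrow0$, we extend this to every $X\in\X(1)$.

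Now replace $Y$ on $[0,T)$ by its right limits along the rationals. This makes $Y$ c\`adl\`ag, preserves the supermartingale inequalities, and does not increase $Y_0$, see \cite[Section II.2]{RY99}. Then $0<\E[h]\leq Y_0\leq c$ and $Y/Y_0\in\Y(1)$. So $\E[hg]\leq cx$, a contradiction.
\end{proof}

In the proof of Theorem \ref{thm1}, Theorem \ref{thmSH} served only for the inequality ``$\geq$'' in \eqref{uformula}. To recover it, let $y=J^{-1}(x)$. By \eqref{price}, Lemma \ref{lemHB} applies to $g=I(yZ)$. For $x'>x$, Fatou's lemma gives
$$u(x')\geq\liminf_n\E[U(x'-x+X^n_T)]\geq\E[U(g)]=v(J^{-1}(x))+xJ^{-1}(x),$$
and it remains to let $x\uparrow x'$.

\section{Second main result: $\mathcal{SD}(2)=\mathcal{SD}(\infty)$}\label{secSecond}

A probability measure $\mathbb Q\sim\mathbb P$ is an \textit{equivalent separating measure} if all processes in $\X(1)$ are $\mathbb Q$-supermartingales. Such a measure exists under no free lunch with vanishing risk (NFLVR), by \cite[Theorem 1.1]{DS98} and \cite[Corollary 3.5]{AS94}. The following is \cite[Proposition 7.2]{MSZ24}.

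\begin{thm}
Assume \eqref{NUPBR}. For $\widehat Y\in\Y(1)$ and $Z=\widehat Y_T$, these conditions are equivalent:
\begin{enumerate}
\item $Z\succeq_\infty Y_T$ for all $Y\in\Y(1)$;
\item $Z\geq\E[Y_T|\sigma(Z)]$ for all $Y\in\Y(1)$;
\item $Z\succeq_2Y_T$ for all $Y\in\Y(1)$.
\end{enumerate}
If they hold together with NFLVR, then $\E[Z]=1$, and $Z$ is the density of an equivalent separating measure.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. For $k=0,1,\dots$, Lemma \ref{lemKey} gives a wealth process $X^k$ such that $X^k_T=e^{-kZ}$ and $X^k\widehat Y$ is a martingale. Let $p(s)=\sum_ka_ks^k$ be a polynomial that is strictly positive on $[0,1]$. The process $X:=\sum_ka_kX^k$ has the form $x+H\cdot S$, with $x=\E[Zp(e^{-Z})]$, and
$$X_t\widehat Y_t=\E\left[Zp(e^{-Z})\big|\F_t\right]>0,\quad t\in[0,T].$$
So $X$ is nonnegative, although some $a_k$ may be negative. Thus $X\in\X(x)$, and \eqref{budget} reads
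$$\E\left[(Z-Y_T)p(e^{-Z})\right]\geq0,\quad Y\in\Y(1).$$
By the Weierstrass theorem, this extends to every continuous $p\geq0$ on $[0,1]$. Hence the finite signed Borel measure $A\mapsto\E[(Z-Y_T)1_A(e^{-Z})]$ is nonnegative. As $\sigma(e^{-Z})=\sigma(Z)$, this is (2).

$(2)\Rightarrow(3)$ is the conditional Jensen inequality for the convex nonincreasing function $s\mapsto(a-s)^+$.

$(3)\Rightarrow(1)$ follows from $e^{-zs}=z^2\int_0^\infty e^{-za}(a-s)^+da$, $s\geq0$, and Tonelli's theorem.

Under NFLVR, the density process of an equivalent separating measure is in $\Y(1)$, by Bayes' rule. Then (2) gives $\E[Z]\geq1$, so $\E[Z]=1$ and $\widehat Y$ is a martingale. Since $Z>0$ and $\widehat Y\in\Y(1)$, Bayes' rule shows that $Z$ is the density of an equivalent separating measure.
\end{proof}

\begin{thebibliography}{CCFM17}

\bibitem[AS94]{AS94}
J.-P. Ansel and C. Stricker. Couverture des actifs contingents et prix maximum. {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 30(2):303--315, 1994.

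\bibitem[CCFM17]{CCFM17}
H. N. Chau, A. Cosso, C. Fontana, and O. Mostovyi. Optimal investment with intermediate consumption under no unbounded profit with bounded risk. {\em J. Appl. Probab.}, 54(3):710--719, 2017. Numbering as in arXiv:1509.01672.

\bibitem[DS98]{DS98}
F. Delbaen and W. Schachermayer. The fundamental theorem of asset pricing for unbounded stochastic processes. {\em Math. Ann.}, 312(2):215--250, 1998.

\bibitem[EKQ95]{EKQ95}
N. El Karoui and M.-C. Quenez. Dynamic programming and pricing of contingent claims in an incomplete market. {\em SIAM J. Control Optim.}, 33(1):29--66, 1995.

\bibitem[KLS87]{KLS87}
I. Karatzas, J. P. Lehoczky, and S. E. Shreve. Optimal portfolio and consumption decisions for a ``small investor'' on a finite horizon. {\em SIAM J. Control Optim.}, 25(6):1557--1586, 1987.

\bibitem[KLSX91]{KLSX91}
I. Karatzas, J. P. Lehoczky, S. E. Shreve, and G.-L. Xu. Martingale and duality methods for utility maximization in an incomplete market. {\em SIAM J. Control Optim.}, 29(3):702--730, 1991.

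\bibitem[Kra96]{Kra96}
D. Kramkov. Optional decomposition of supermartingales and hedging contingent claims in incomplete security markets. {\em Probab. Theory Related Fields}, 105(4):459--479, 1996.

\bibitem[KS99]{KS99}
D. Kramkov and W. Schachermayer. The asymptotic elasticity of utility functions and optimal investment in incomplete markets. {\em Ann. Appl. Probab.}, 9(3):904--950, 1999.

\bibitem[KS03]{KS03}
D. Kramkov and W. Schachermayer. Necessary and sufficient conditions in the problem of optimal investment in incomplete markets. {\em Ann. Appl. Probab.}, 13(4):1504--1516, 2003.

\bibitem[KS06a]{KS06a}
D. Kramkov and M. S\^irbu. On the two-times differentiability of the value functions in the problem of optimal investment in incomplete markets. {\em Ann. Appl. Probab.}, 16(3):1352--1384, 2006.

\bibitem[KS06b]{KS06b}
D. Kramkov and M. S\^irbu. Sensitivity analysis of utility-based prices and risk-tolerance wealth processes. {\em Ann. Appl. Probab.}, 16(4):2140--2194, 2006.

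\bibitem[Mos15]{Mos15}
O. Mostovyi. Necessary and sufficient conditions in the problem of optimal investment with intermediate consumption. {\em Finance Stoch.}, 19(1):135--159, 2015.

\bibitem[MSZ24]{MSZ24}
O. Mostovyi, M. S\^irbu, and T. Zariphopoulou. On the analyticity of the value function in optimal investment and stochastically dominant markets. {\em Pure Appl. Funct. Anal.}, 2024. Numbering as in arXiv:2002.01084.

\bibitem[MZ26]{MZ26}
O. Mostovyi and T. Zariphopoulou. High-order expansions of the optimizer map via Bell polynomials. Preprint, arXiv:2608.08900, 2026.

\bibitem[RY99]{RY99}
D. Revuz and M. Yor. {\em Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\bibitem[SST09]{SST09}
W. Schachermayer, M. S\^irbu, and E. Taflin. In which financial markets do mutual fund theorems hold true? {\em Finance Stoch.}, 13(1):49--77, 2009.

\bibitem[Wid41]{Wid41}
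D. V. Widder. {\em The Laplace Transform}. Princeton University Press, 1941.

\end{thebibliography}

\end{document}
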